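\documentclass[11pt]{article}
\usepackage{amsmath,bm}
\numberwithin{equation}{section}
\renewcommand{\thetable}{\Roman{table}}
\newcommand{\head}[1]{\medskip\noindent({\it #1})\quad}
\newcommand{\cM}{{\cal M}}
\newcommand{\Cl}{{\rm Cl}_2}

\title{Evidence from a Heavy-Quark Sum Rule\\ for Low-Lying Scalar Strength in the $B$ Meson System}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A light scalar partner of the $B$ meson has long been expected from chiral symmetry, but the evidence for it rests on fits and on models of the $B\pi$ amplitude. We derive, in the heavy quark limit, a lower bound on the $I=1/2$ $S$-wave $B\pi$ phase shift from the small measured value of $\mu_\pi^2-\mu_G^2$. It uses no parametrization of the scattering amplitude and no assumption on its left-hand cut. With central inputs the phase shift must exceed $20^\circ$ below 5.68 GeV and $31^\circ$ below 5.82 GeV. With unfavorable inputs the latter value is $17^\circ$. The same inequality gives a sufficient condition for the scalar partner to exist as a bound state, which the central inputs fulfill in the flavor-symmetric limit.
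\end{abstract}

\section{Introduction}

Chiral symmetry and heavy quark symmetry suggest that the ground-state doublet $(0^-,1^-)$ of heavy-light mesons has a light partner doublet $(0^+,1^+)$ \cite{doubling}. Such states are known in the $D_s$ system, and LHCb has recently found a narrow state at 5698.9 MeV which is most naturally the $B_{s0}^*$ \cite{LHCb}. The non-strange scalar $B$ meson has not been established.

Ito et al.\ \cite{Ito} reanalyzed the $B\pi$ spectra of L3 and ALEPH and reported a possible scalar $B_0^\chi$ with mass 5534 MeV and width 19.7 MeV. Including it lowered $\chi^2$ from 22.4 to 18.5 at the cost of four parameters. Those data therefore do not decide whether any scalar strength is needed at low mass.

The most precise answer at present comes from unitarized chiral amplitudes \cite{UChPT,twopole}, which give a broad pole at $5537^{+9}_{-11}-i\,116^{+14}_{-15}$ MeV \cite{twopole}. This value depends on a choice of unitarization, on an approximate treatment of the left-hand cut, and on constants fitted in the charm sector. Lattice QCD supports the picture for $D_0^*$ and $B_{s0}^*$ \cite{lattice}. For $B\pi$ itself, Flynn and Nieves \cite{FN} fitted a parametrized phase shift to the $B\to\pi$ form factor and obtained $m_\pi a=0.26(26)$, which is compatible with no interaction. We know of no earlier lower bound on this phase shift.

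The purpose of this paper is to derive such a bound. The difference $\mu_\pi^2-\mu_G^2$ of the kinetic and chromomagnetic expectation values is a positive sum over scalar states \cite{BSUV,Ural}. Chiral symmetry fixes the $B\pi$ amplitude in this sum at low energy. We show that, without attraction in the $S$-wave, analyticity makes the sum much larger than is observed.

The ingredients are known. The soft-pion amplitude is that of Ref.~\cite{GR}, and its non-resonant contribution to heavy quark sum rules was studied in Refs.~\cite{Isgur,GMU}, which are the works closest to ours. We use the method of unitarity bounds \cite{Okubo}, with Watson's theorem included as in Ref.~\cite{Caprini}. That such bounds can be violated when states lie below threshold was stressed in Ref.~\cite{GM}. The idea that short-distance sum rules can force low-energy dynamics appears, for $\pi\pi$ scattering, in Ref.~\cite{HK}. What is new here is the inequality (\ref{main}) and its consequences.

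\section{Input Data and Method of Analysis}

\head{Data to be used}
We work in the limit $m_b\to\infty$. Let $\bm\sigma$ and $\bm\pi$ be the Pauli matrices and the covariant momentum of the heavy quark, and $\omega_n$ the excitation energy of a state $n$ above the $B$ meson. In the kinetic scheme with cutoff $\mu$ one has the sum rule \cite{BSUV,Ural}
\begin{equation}
\cM(\mu^2)\equiv\mu_\pi^2(\mu)-\mu_G^2(\mu)=\sum_{\omega_n<\mu}|\langle n|\bm\sigma\cdot\bm\pi|B\rangle|^2 . \label{sum}
\end{equation}
We need only an upper bound on it, which we write as
\begin{equation}
\cM(z)\le M_0+\kappa\,(z-z_0)\quad\hbox{for}\ z\ge z_0=\mu_0^2,\qquad \mu_0=1\ {\rm GeV}. \label{budget}
\end{equation}

Inclusive semileptonic decays give $\mu_\pi^2(\mu_0)=0.45(4)$ GeV$^2$ \cite{FG}, and the hyperfine splitting gives $\mu_G^2(\mu_0)=0.35^{+0.03}_{-0.02}$ GeV$^2$ \cite{Ural}. Thus $\cM(z_0)=0.10(5)$ GeV$^2$. Above $\mu_0$ we use the perturbative evolution \cite{CMU,Ural},
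\begin{equation}
\frac{d\cM}{d\mu^2}=\frac{4\alpha_s}{3\pi}\left(1+5.8\,\frac{\alpha_s}{\pi}\right)+\frac{3\alpha_s}{4\pi}\frac{\mu_G^2}{\mu^2}+\cdots,\qquad \alpha_s=\alpha_s(2\mu). \label{evol}
\end{equation}
This slope is 0.22, 0.16 and 0.14 at $\mu=1$, 1.5 and 2 GeV. It exceeds 0.20 only below 1.15 GeV, where the accumulated excess is less than 0.005 GeV$^2$. The other inputs are the static $B^*B\pi$ coupling $g=0.49(3)$ \cite{g}, the pion decay constant $f=92.2$ MeV and the pion mass $m=138$ MeV.

\head{Relevant intermediate states}
The operator $\bm\sigma\cdot\bm\pi$ is a flavor-singlet pseudoscalar. Hence every state in Eq.~(\ref{sum}) has $J^P=0^+$ and $I=1/2$, the quantum numbers of $B_0^\chi$. The equation of motion $\dot{\bm\pi}=g_s\bm E$ gives
\[
|\langle n|\bm\sigma\cdot\bm\pi|B\rangle|=|\langle n|O|B\rangle|/\omega_n,\qquad O=\bm\sigma\cdot g_s\bm E,
\]
where $\bm E$ is the chromoelectric field at the heavy quark. For a pion of energy $\omega=M_{B\pi}-M_B$ and momentum $k$ we define
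\begin{equation}
\langle B\pi^a\,{\rm out}|O|B\rangle=-\tau^a\,W(z),\qquad z=\omega^2 .
\end{equation}
The pion phase space is $k\,d\omega/4\pi^2$. Dropping all other states from Eq.~(\ref{sum}), we obtain
\begin{equation}
d\cM(z)\ge\frac{C}{8\pi^2}\,\frac{k}{\omega}\,|W(z)|^2\,\frac{dz}{z},\qquad C=\tau^a\tau^a=3 . \label{pos}
\end{equation}
For three degenerate light flavors the same formula holds with $C=\lambda^a\lambda^a=16/3$. We use three properties of $W$.

(a) {\it Analyticity.} $W$ is real analytic and polynomially bounded in the $z$ plane cut along $z\ge m^2$, except for poles at scalar bound states. This is the standard consequence of causality, and we assume it on the same footing as a forward dispersion relation \cite{Gold}. Indeed, up to contact terms the reduction formula reads
\[
W\propto\int_0^\infty r^2dr\,\frac{\sin kr}{kr}\int_r^\infty dt\,e^{i\omega t}\langle B|[\,j^3(t,\bm x),O(0)]|B\rangle ,\qquad r=|\bm x|,
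\]
with $j^a$ the pion source, which is the form of a forward amplitude. Hermiticity and time reversal make it even in $\omega$. There is no ground-state pole, because $O$ changes parity. The amplitude is isotropic, so no partial-wave projection is made and no left-hand cut arises in $z$.

(b) {\it Watson's theorem.} For $m\le\omega\le E$ the product $We^{-i\delta}$ is real. Here $\delta$ is the $I=1/2$ $S$-wave phase shift, taken H\"older continuous with $\delta=0$ at threshold. We choose $E\le0.54$ GeV, below the $B\eta$ and $B_s\bar K$ thresholds, and neglect multi-pion channels there, as is done in Refs.~\cite{UChPT,twopole}. Without this approximation the results hold for the phase of $W$.

(c) {\it Low-energy theorem.} Let the heavy quark follow a slightly displaced path $\bm X(t)$. In QCD this adds $\bm X\cdot g_s\bm E$ to the Lagrangian. In the chiral theory the pion couples to the spin $\bm\sigma_l$ of the light cloud through $(g/2f)\tau^aS^\mu\partial_\mu\pi^a$, evaluated on the path, with $S^\mu=(\bm\sigma_l\cdot\dot{\bm X},\bm\sigma_l)$. After a partial integration the term linear in $\bm X$ is
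\[
\frac{g}{2f}\tau^a\left[(\bm X\cdot\nabla)(\bm\sigma_l\cdot\nabla)\pi^a-\bm X\cdot\bm\sigma_l\,\ddot\pi^a\right].
\]
The only other term with two derivatives is an independent coupling $\tau^a\pi^a\,\bm\sigma_l\cdot\ddot{\bm X}$. It breaks chiral symmetry, so its coefficient is $O(m^2)$. The matrix element of $g_s\bm E$ is therefore $(g/2f)\tau^a[\omega^2\bm\sigma_l-\bm k(\bm\sigma_l\cdot\bm k)]$ at leading order. In the $B$ meson $\langle\sigma^i\sigma_l^j\rangle=-\delta^{ij}$, so that $W=(g/2f)(3\omega^2-k^2)$. Including higher orders we write
\begin{equation}
W(z)=\frac gf\left[\frac{m^2}{2}+(1+\epsilon)z+O(z^2)\right]. \label{LET}
\end{equation}
The value at $z=0$ corresponds to a rigid translation, and is exact if $g$ is the on-shell coupling. The correction $\epsilon$ is $O(m^2)$ up to logarithms, and we keep it as a parameter.

\head{Formula for analysis}
Let $m\le E<\mu_0$. Put $\omega=E/\cosh x$ and $\cosh x_0=E/m$, and define two integrals of the phase shift,
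\begin{equation}
I=\frac2\pi\int_0^{x_0}\delta\,dx,\qquad J=\frac4\pi\int_0^{x_0}\delta\,\cosh2x\,dx . \label{IJ}
\end{equation}
The remaining quantities do not depend on $\delta$:
\begin{gather}
K=\sqrt{E^2-m^2},\qquad \xi=\frac{m^2}{8E^2},\qquad \cos\theta_0=\frac{E}{\mu_0},\qquad p=\frac{2\theta_0}{\pi},\notag\\
n(z)=\frac{E}{\pi z\sqrt{z-E^2}},\qquad R=\frac{p\,\kappa}{M_0\,n(z_0)},\notag\\
\ln\bar\rho=p\ln\frac{M_0}{4\pi pE^2}+(1-p)\ln\kappa+\frac{3\,\Cl(\pi-2\theta_0)+\Cl(2\theta_0)}{\pi},\label{rho}\\
L=\frac12\ln\frac{C\,g^2E(E+K)}{4\pi^2f^2\bar\rho},\label{L}\\
\gamma=1-\frac{E-K}{2(E+K)}-2p+\frac{\sin2\theta_0}{\pi}\,(1+\ln R).\label{gam}
\end{gather}
Here $\Cl(y)=-\int_0^y\ln(2\sin\frac t2)\,dt$ is the Clausen function.

\medskip\noindent{\bf Theorem.} {\it Assume Eq.~(\ref{budget}), the properties (a)--(c), and $R\ge1$. Then either there is a scalar bound state below the $B\pi$ threshold, or}
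\begin{equation}
e^{2(L-I)}\left\{\left[1+\epsilon+\xi(\gamma-J)\right]^2+\xi^2\right\}\le1 . \label{main}
\end{equation}
Since $\xi$ is small, this says essentially that $I\ge L$.

\head{Proof of the formula}
Suppose that there is no bound state. Put
\[
s(z)=\sqrt{E^2-z},\qquad u=\frac{E-s}{E+s},\qquad\hbox{so that}\quad z=\frac{4E^2u}{(1+u)^2}.
\]
This maps the plane cut along $z\ge E^2$ onto the unit disk. On the upper lip of the cut $z=E^2/\cos^2\theta$, $u=e^{2i\theta}$ and $n(z)dz=2d\theta/\pi$. Thus $n\,dz$ has total weight 1, of which $p$ lies below $z_0$.

First we remove the elastic cut. Define
\begin{equation}
\Omega(z)=\exp\left[\frac{s(z)}{\pi}\int_{m^2}^{E^2}\frac{\delta(z')\,dz'}{s(z')(z'-z)}\right].
\end{equation}
Its phase is $\delta$ for $m^2<z<E^2$, and its modulus is 1 for $z>E^2$, where $s$ is imaginary. The exponent is bounded, because $\delta$ is H\"older continuous and vanishes at $m^2$, and the factor $s(z)$ cancels the singularity of the integral at $E^2$. By (b), $W/\Omega$ has no discontinuity below $E^2$, so it is analytic in the disk. Using $dz/du=4E^2$ at $u=0$ and $E\,|dz'|/z's(z')=2\,dx$, we find
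\begin{equation}
\ln\Omega\big|_{u=0}=I,\qquad
\frac{d\ln\Omega}{du}\Big|_{u=0}=\frac E\pi\int_{m^2}^{E^2}\frac{\delta\,dz'}{z's(z')}\left(\frac{4E^2}{z'}-2\right)=J . \label{Om0}
\end{equation}

Next we turn Eq.~(\ref{budget}) into one integral bound. Let $\lambda(z)=p/M_0$ for $z\le z_0$ and $\lambda(z)=n(z)/\kappa$ for $z>z_0$. Since $R\ge1$, the measure $-d\lambda$ is positive, and it is supported on $z\ge z_0$. Also $\lambda\cM\to0$ at infinity. Two partial integrations give
\begin{equation}
\int\lambda\,d\cM=\int\cM\,(-d\lambda)\le\int[M_0+\kappa(z-z_0)](-d\lambda)=p+\int_{z_0}^\infty n\,dz=1 . \label{one}
\end{equation}

Now let $\rho=n/\lambda$ for $z>E^2$. Let $\Phi(u)$ be the outer function with $\Phi(0)>0$ and boundary modulus
\[
|\Phi|^2=\frac{C}{8\pi^2}\,\frac{k}{\omega z\rho}.
\]
On the circle $|z|=4E^2/|1+u|^2$ and $k=|K+s|$. Therefore
\begin{equation}
\Phi(u)^2=\frac{C}{8\pi^2}\,\frac{[E+K-(E-K)u]\,(1+u)^2}{8E^3\,P(u)}, \label{Phi}
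\end{equation}
where $P$ is the outer function with modulus $\rho$. Explicitly,
\[
\rho=\frac{M_0}{4\pi pE^2}\,\frac{(2\cos\theta)^3}{2\sin\theta}\quad(\theta<\theta_0),\qquad \rho=\kappa\quad(\theta>\theta_0).
\]
The Poisson formula gives $\ln P(0)=(2/\pi)\int_0^{\pi/2}\ln\rho\,d\theta=\ln\bar\rho$. Since $\rho\to\kappa/R$ as $\theta\to\theta_0$ from below, a partial integration gives also
\begin{align*}
\frac{P'(0)}{P(0)}&=\frac4\pi\int_0^{\theta_0}\ln\frac\rho\kappa\,\cos2\theta\,d\theta
=-\frac{2\sin2\theta_0}{\pi}\ln R+\frac4\pi\int_0^{\theta_0}(3\sin^2\theta+\cos^2\theta)\,d\theta\\
&=4p-\frac{2\sin2\theta_0}{\pi}(1+\ln R).
\end{align*}
Inserting these in Eq.~(\ref{Phi}), we have
\begin{equation}
4E^2\,\frac gf\,\Phi(0)=e^{L},\qquad \frac{\Phi'(0)}{\Phi(0)}=\gamma . \label{Phi0}
\end{equation}

Finally put $H=\Phi W/\Omega$. By Eqs.~(\ref{pos}) and (\ref{one}),
\[
\frac1{2\pi}\oint|H|^2|du|=\int_{E^2}^\infty n\,|H|^2dz\le\int\lambda\,d\cM\le1 .
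\]
By (a), $H$ is a bounded analytic function times an outer function. Such a function belongs to the Hardy space $H^2$ if its boundary values are square integrable (Smirnov's theorem \cite{Duren}). Parseval's identity then gives $H(0)^2+H'(0)^2\le1$. From Eqs.~(\ref{LET}), (\ref{Om0}) and (\ref{Phi0}),
\[
H(0)=e^{L-I}\xi,\qquad H'(0)=e^{L-I}\,[1+\epsilon+\xi(\gamma-J)] .
\]
This proves Eq.~(\ref{main}).

\head{Plan for applying the formula}
Both kernels in Eq.~(\ref{IJ}) are positive. If $\delta\le\bar\delta$ for all $\omega\le E$, then $I\le\bar I$ and $J\le\bar J$, where the bars denote the integrals of $\bar\delta$. Equation (\ref{main}) then implies
\begin{equation}
1+\epsilon+\xi(\gamma-\bar J)\le e^{\bar I-L}. \label{test}
\end{equation}
If a function $\bar\delta$ violates Eq.~(\ref{test}), the true phase shift must exceed it somewhere below $E$. We treat four cases.

\noindent i) Size of the phase shift. For a constant $\bar\delta=\delta_0$,
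\begin{equation}
\bar I=\frac{2\delta_0}{\pi}\ln\frac{E+K}{m},\qquad \xi\bar J=\frac{\delta_0K}{2\pi E}. \label{const}
\end{equation}
ii) Growth of the phase shift. For $\bar\delta=ak$,
\begin{equation}
\bar I=a(E-m),\qquad \xi\bar J=\frac{m}{4E}\,\bar I . \label{lin}
\end{equation}
iii) A single resonance. A Breit--Wigner scalar at $\omega_R>E$, with width $\Gamma$ and no attractive background, has $\delta\le\bar\delta=\Gamma\omega_R(k/k_R)/(\omega_R^2-\omega^2)$. Then
\begin{equation}
\bar I=\frac{\Gamma}{\omega_R}\left[\frac{E}{\sqrt{\omega_R^2-E^2}}-\frac{m}{k_R}\right],\qquad
\xi\bar J=\left(\frac{m^2}{2\omega_R^2}-2\xi\right)\bar I+\frac{\Gamma\,mK^2}{4\omega_Rk_RE^2}. \label{BW}
\end{equation}
Equations (\ref{lin}) and (\ref{BW}) follow by partial fractions from
\[
\frac1\pi\int_{m^2}^{E^2}\frac{k\,dz}{s(z)(z+c)}=1-\sqrt{\frac{m^2+c}{E^2+c}}
\]
and its derivative in $c$.

\noindent iv) Binding. For $E=m$ we have $I=J=0$ and $\xi=1/8$, and (b) is not used. Hence {\it a scalar bound state exists whenever}
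\begin{equation}
N\equiv\frac{C\,g^2m^2}{4\pi^2f^2\bar\rho}\left[\left(1+\epsilon+\frac\gamma8\right)^2+\frac1{64}\right]>1 . \label{bind}
\end{equation}

We use the two sets of inputs in Table I. Set A has the central values. In set B all three inputs are moved against the bound at once: $M_0$ is raised by two standard deviations, $\kappa$ is raised to allow for higher orders in Eq.~(\ref{evol}), and $g$ is lowered by 10\%. The last change has nearly the same effect as $\epsilon=-0.1$. Corrections of order $1/m_b$, including those contained in the measured $\mu_\pi^2$, are not calculated. The condition $R\ge1$ holds in all cases below.

\begin{table}[h]
\centering
\caption{Input values, with $\epsilon=0$.}
\begin{tabular}{lccc}
\hline
 & $g$ & $M_0$ (GeV$^2$) & $\kappa$\\
\hline
A (central) & 0.49 & 0.10 & 0.20\\
B (unfavorable) & 0.44 & 0.20 & 0.25\\
\hline
\end{tabular}
\end{table}

\section{Results of Analysis}

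We first take the physical pion mass and assume that there is no scalar state below the $B\pi$ threshold. Such a state would itself be a light scalar partner. Table II gives the smallest $\delta_0$ and $a$ allowed by Eq.~(\ref{test}). For example, in set A at $E=0.54$ GeV one has $p=0.637$, $\Cl(\pi-2\theta_0)=1.011$ and $\Cl(2\theta_0)=0.727$. These give $\bar\rho=0.248$ and $L=0.80$, and Eqs.~(\ref{test}) and (\ref{const}) then require $\delta_0\ge0.55$ rad.

\begin{table}[h]
\centering
\caption{Lower bounds $\delta_0$ on the maximum of $\delta$, and $a$ on the maximum of $\delta/k$, for $M_{B\pi}\le M_B+E$. The bounds are rounded down.}
\begin{tabular}{cc|cccc|cccc}
\hline
$E$ & $M_B+E$ & \multicolumn{4}{c|}{set A} & \multicolumn{4}{c}{set B}\\
(GeV) & (GeV) & $L$ & $\gamma$ & $\delta_0$ & $a$ (fm) & $L$ & $\gamma$ & $\delta_0$ & $a$ (fm)\\
\hline
0.32 & 5.60 & 0.135 & 0.10 & $7^\circ$ & 0.13 & $-0.27$ & 0.01 & -- & --\\
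0.35 & 5.63 & 0.262 & 0.18 & $13^\circ$ & 0.22 & $-0.14$ & 0.08 & -- & --\\
0.40 & 5.68 & 0.442 & 0.29 & $20^\circ$ & 0.30 & 0.050 & 0.18 & $2^\circ$ & 0.03\\
0.45 & 5.73 & 0.591 & 0.39 & $25^\circ$ & 0.34 & 0.207 & 0.27 & $9^\circ$ & 0.12\\
0.54 & 5.82 & 0.801 & 0.54 & $31^\circ$ & 0.37 & 0.432 & 0.40 & $17^\circ$ & 0.20\\
\hline
\end{tabular}
\end{table}

The constant $L$ changes sign at $E=0.29$ GeV in set A and at $E=0.39$ GeV in set B. Attraction in the scalar channel must therefore set in below 5.57 GeV and 5.67 GeV, respectively.

The need for attraction below 5.82 GeV does not depend on the precision of $\mu_\pi^2-\mu_G^2$. At $E=0.54$ GeV, $L$ varies as $\ln g-0.32\ln M_0-0.18\ln\kappa$. Even for $M_0=0.6$ GeV$^2$, which is more than $\mu_\pi^2$ itself, $L$ stays positive with the $g$ and $\kappa$ of either set.

The bound does not follow from the threshold theorem of Weinberg and Tomozawa \cite{WT}, which gives the scattering length $a_W=m/4\pi f^2=0.255$ fm. A phase $a_Wk$ contributes at most 0.11 to $I$ from $\omega<0.25$ GeV, whereas $L=0.80$ or $0.43$ is to be supplied. In set A, even the continuation of $a_Wk$ up to 5.82 GeV is too small. On the other hand, the unitarized form $\tan\delta=k\omega/4\pi f^2$ gives $I\simeq0.9$ and satisfies the bound. With central inputs, then, inclusive $B$ decays require about 80\% of the attraction of this amplitude, although no scattering information was used.

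For a single resonance, Eq.~(\ref{BW}) gives a minimum width at each mass. In set A, masses of 5.63, 5.66, 5.72 and 5.76 GeV require widths of at least about 24, 47, 100 and 165 MeV. Here we used $E=0.32$, 0.35, 0.40 and 0.40 GeV, respectively. In particular, a scalar as narrow as the $B_0^\chi$ of Ref.~\cite{Ito} can be the only source of low-energy attraction only if it lies below 5.63 GeV.

Table III applies the binding condition (\ref{bind}) to three degenerate light flavors. The first row has the average of the physical quark masses, and the second has the Goldstone mass equal to the kaon mass. We assume here that the inputs of Table I also apply at these quark masses.

\begin{table}[h]
\centering
\caption{Values of $N$ for $C=16/3$ and $\epsilon=0$. A bound state must exist if $N>1$.}
\begin{tabular}{cc|cc}
\hline
$m$ (MeV) & $f$ (MeV) & set A & set B\\
\hline
410 & 104 & 1.8 & 0.8\\
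495 & 110 & 2.6 & 1.2\\
\hline
\end{tabular}
\end{table}

With set A the condition holds for $\epsilon>-0.25$ in the first row and for $\epsilon>-0.38$ in the second. Since $O$ is a flavor singlet, the bound state is a $0^+$ multiplet in the same flavor representation as $(B,B_s)$, as a chiral partner must be. This agrees with the position of the LHCb state below the $BK$ threshold. Chiral corrections can be sizable at these masses, and set B gives no conclusion in the first row, so this application is less secure than the previous ones.

\section{Concluding Remarks}

\head{Summary of this work}
We have derived the inequality (\ref{main}) between $\mu_\pi^2-\mu_G^2$ and the scalar $B\pi$ phase shift. In the heavy quark limit it shows that low-lying scalar strength is necessary, a question which the fit of Ref.~\cite{Ito} left open. Unlike Refs.~\cite{UChPT,twopole,FN}, it assumes no form for the scattering amplitude. The phase shift must exceed $31^\circ$ below 5.82 GeV for central inputs, and $17^\circ$ for unfavorable ones. When $gm/f$ is large enough to satisfy Eq.~(\ref{bind}), the scalar partner must exist as a stable particle.

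At the physical pion mass the result falls short of proving a resonance. It does not force the phase through $90^\circ$, and it does not locate a pole. Nor does it distinguish the narrow $B_0^\chi$ from the broad pole which unitarized amplitudes place at the same mass. The bound is not optimal, because the states below $E$, and all states other than $B\pi$, were dropped from the sum rule.

\head{Universal property of the bound}
Neither the flavor nor the spin of the heavy quark affects the phase shift in the heavy quark limit. The same bounds therefore hold for $B^*\pi$ with $J^P=1^+$, and for the $S$-waves of $D\pi$ and $D^*\pi$, with $E$ measured from the respective ground state. This is the counterpart, valid for any width, of the equal chiral splittings discussed in Refs.~\cite{doubling,Ito}. A lattice calculation of $g$, $\mu_\pi^2-\mu_G^2$ and $\delta$ with a static quark would test Eq.~(\ref{main}) free of $1/m_b$ corrections.

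\end{document}
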